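\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{exm}{Example}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\EQ}{\mathbb{E}^{\mathbb{Q}}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}

\title{Optimal E-processes for Exchangeability and Group Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the theory of optimal e-values for group invariance from one fixed time to all stopping times at once. For every group, filtration and simple alternative, we prove that a single e-process competes with every valid e-value at every stopping time. If $D$ is the largest expected log-evidence available at a stopping time, this e-process loses at most $\log(D+3)+2\log\log(D+3)$. We determine the worst-case price exactly. A concave loss $r(D)$, with $D-r(D)$ non-decreasing, can always be guaranteed if and only if $\int_0^\infty e^{-r}\leq 1$. With $N$ looks at the data, the price is $\log N$. The upper bounds hold for arbitrary null hypotheses, and the lower bounds hold already for exchangeability in the data filtration. For exchangeability and stationarity, the e-process is a calibrated likelihood ratio against a single invariant distribution. We also remove the compactness assumption from the fixed-time optimality theorem.
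\end{abstract}

\section{Introduction}

An e-value for group invariance is usually designed for a sample size that is fixed in advance. For that problem, \citet{koning} gives optimal e-values under any compact group. He also characterizes which processes remain valid under optional stopping. These results leave open how good such a process can be if we do not know when we will stop.

We answer this question up to the exact worst-case price. We first recall the fixed-time result that we extend.

\subsection{Optimal e-values at a fixed time}

Let $H$ be the set of probabilities that are invariant under a compact group $\mathcal G$. Let $\Q$ be an alternative and $\Qbar$ its average over the group. \citet[Theorems 5 and 6]{koning} shows that expected utility can be maximized orbit by orbit, and that the optimizer is expressed through $d\Q/d\Qbar$. For log-utility and $\Q\ll\Qbar$, the optimizer is $\eps=d\Q/d\Qbar$ itself. It satisfies
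\begin{equation}\label{eq:numeraire}
 \EQ[S/\eps]\leq 1\quad\text{for every valid e-value } S,
\end{equation}
so that no competitor is likely to exceed it by a large factor.

If the data arrive sequentially, we can solve this problem at each sample size. However, the solutions generally do not form an e-process. Moreover, every data-dependent stopping time has its own optimal e-value, and there are typically uncountably many of these.

\subsection{First contribution: one e-process for all stopping times}

In Section \ref{sec:optimal}, we prove a sequential version of \eqref{eq:numeraire}. Let $f$ be convex and non-increasing with $\int_0^1f\leq1$. For every $H$, $\Q$ and filtration, we find a process $(\pi_n)$ such that $\eps_n=f(\pi_n)$ is anytime valid and
\begin{equation}\label{eq:main}
 \EQ[S\pi_\tau]\leq 1\quad\text{for every stopping time $\tau$ and every valid e-value $S$ known at $\tau$.}
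\end{equation}
So $1/\pi_\tau$ is as good as the log-optimal e-value for $\tau$, whichever $\tau$ is used, and applying $f$ is the entire cost of anytime validity.

In particular, if $D_\tau$ is the largest expected log-evidence available at $\tau$, we can achieve
\[
 \EQ[\log\eps_\tau]\geq D_\tau-\log(D_\tau+3)-2\log\log(D_\tau+3)
\]
for all $\tau$ simultaneously. This bound does not involve the horizon, the group or the dependence in the data. With only $N$ looks at the data, we can instead achieve $\EQ[S/\eps_\tau]\leq N$. We also obtain a level $\alpha$ sequential test that, with probability at least $1/2$, rejects no later than any given competitor of the same level.

\subsection{Second contribution: the exact price of anytime validity}

In Section \ref{sec:price}, we show that neither the condition $\int_0^1f\leq1$ nor the constant $N$ can be relaxed. This holds for the most familiar case of group invariance: exchangeability of real-valued observations in their own filtration. The lower bounds only use comparisons at deterministic times. Competing at all stopping times is therefore no more expensive, in the worst case, than competing at all sample sizes.

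\subsection{Third contribution: the form of the optimizers}

In Section \ref{sec:form}, we identify the sequential counterpart of $\Qbar$. For exchangeability, stationarity and any continuous action on a compact metric space, there is one invariant distribution whose likelihood ratio with $\Q$ generates $(\pi_n)$ at all times. For a single look, we extend \citet[Theorem 6]{koning} to locally compact groups and keep its general utility function.

\subsection{Related literature}

At a single time, \citet{numeraire} show that an e-value with property \eqref{eq:numeraire}, the \emph{numeraire}, exists for every null hypothesis. \citet{safe} ask when such optimality survives sequentially up to a bounded loss. \citet{koolen} maximize the expected log-evidence at an independent random horizon with a specified distribution.

The closest work is \citet{corenflos}, who studies the minimax regret against the numeraires at the deterministic times up to $T$. He bounds it by $\log(T+1)$, using the time mixture of \citet{ramdaswang}, and by the log of the largest null mean of the stopped numeraires. He also proves that it is of order $\log\log T$ in a Gaussian location model. Our upper bounds cover all stopping times and need no horizon. Our lower bounds show that the worst case is of order $\log T$, and give the exact constant. Like his, they use stopping rules that depend on the null distribution. Our results do not replace his rate, which is smaller in that particular model.

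\citet{ramgrowth} characterize the optimal linear growth rate for i.i.d.\ data. \citet{ramwait} aggregate sequential tests into non-decreasing e-processes that attain an optimal rate, assuming that rate-optimal tests are given. Our comparison holds in finite samples and requires neither assumption.

The condition $\int_0^1f\leq1$ is that of calibrators and adjusters \citep{shafer,dawid}. \citet{choe} use adjusters to move a \emph{given} e-process to a finer filtration, and show that they are necessary for this purpose. In our problem no process is given, and the difficulty is to show that a suitable one exists. Our proof combines a self-bounding inequality with the KKM lemma, in the manner of the minimax inequality of \citet{fan72} and the neutral measure of \citet{levin}. The passage to the limit is a convex compactness argument in the style of \citet{zitkovic}. Our result on rejection times is a relative of the competitive optimality of \citet{bell}, which \citet{ramdas26} transfers to e-values.

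\subsection{Notation and underlying assumptions}

The sample space $(\mathcal Y,\mathcal I)$ carries a filtration $(\mathcal I_n)_{n\in\mathbb T}$, where $\mathbb T=\{1,\dots,N\}$ or $\mathbb T=\mathbb N$. In the first case we say that there are $N$ looks. The hypothesis $H$ is a non-empty set of probabilities, and $\Q$ is any probability. Our leading case is that $H$ consists of all probabilities that are invariant under some group, but Section \ref{sec:optimal} does not use this. We set $0\cdot\infty=0$ and $1/\infty=0$. The proofs are in the Supplementary Material.

\section{Background: optimality at a stopping time}\label{sec:background}

\subsection{Stopped e-values and deflators}

A measurable $S:\mathcal Y\to[0,\infty]$ is a \emph{valid e-value} if $\E^{\Pb}[S]\leq1$ for all $\Pb\in H$. It is \emph{known at} a stopping time $\tau$ if $S\,\ind\{\tau=n\}$ is $\mathcal I_n$-measurable for each $n$ and $S=0$ on $\{\tau=\infty\}$. An adapted non-negative process $(\eps_n)$ is \emph{anytime valid} if $\eps_\tau\ind\{\tau<\infty\}$ is valid for every $\tau$. The processes we construct satisfy the stronger property that $\sup_n\eps_n$ is valid.

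It is convenient to let a competitor spread its evidence over time. A \emph{stream} is an adapted $[0,\infty]$-valued process $(s_n)$ for which $\sum_ns_n$ is a valid e-value. A valid $S$ known at $\tau$ gives the stream $s_n=S\,\ind\{\tau=n\}$.

\begin{dfn}[Deflator]
An adapted $[0,\infty]$-valued process $(\pi_n)$ is a \emph{deflator} if $\EQ[\sum_ns_n\pi_n]\leq1$ for every stream $(s_n)$.
\end{dfn}

The name is borrowed from mathematical finance. Every deflator satisfies \eqref{eq:main}. With one look and a finite $\eps$, property \eqref{eq:numeraire} says exactly that $1/\eps$ is a deflator.

For a stopping time that is $\Q$-almost surely finite, we define
\[
 D_\tau=\sup\{\EQ[\log S]: S\text{ is valid and known at }\tau\}\geq0,
\]
where the supremum runs over those $S$ for which the expectation is well defined. If $D_\tau<\infty$, the \emph{regret} of $(\eps_n)$ at $\tau$ is $R_\tau=D_\tau-\EQ[\log\eps_\tau]$.

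\subsection{Calibrators and regret functions}

A \emph{profile} is a convex, non-increasing function $f:(0,1]\to[0,\infty)$, extended by $f(0)=\lim_{p\downarrow0}f(p)$. It is then continuous as a map from $[0,1]$ to $[0,\infty]$. It is a \emph{convex calibrator} if $\int_0^1f\leq1$. Examples are $\kappa p^{\kappa-1}$ for $\kappa\in(0,1)$, and $p^{-1/2}-1$.

A \emph{regret function} is a concave $r:[0,\infty)\to\mathbb R$ for which $g(d)=d-r(d)$ is non-decreasing. It defines the profile
\begin{equation}\label{eq:fr}
 f_r(p)=\exp\{g(\log(1/p))\},\qquad\text{with}\qquad\int_0^1f_r(p)\,dp=\int_0^\infty e^{-r(d)}\,\mathrm{d}d.
\end{equation}
For example, $r(d)=\log(d+3)+2\log\log(d+3)$ is a regret function, and its integral equals $1/\log3<1$.

\subsection{Why the fixed-time optima are not enough}

\begin{exm}[Guessing signs]\label{exm:signs}
Let $Y=(\xi,\theta)$ consist of two sequences of signs. The compact group $\{-1,1\}^{\mathbb N}$ flips the signs in $\xi$ and leaves $\theta$ fixed. We see $\xi$ at the start, and the `guess' $\theta_n$ at time $n$. Under $\Q$, $\xi$ is uniform and $\theta=\xi$. The log-optimal e-value at time $n$ is $2^n\,\ind\{\theta_j=\xi_j\text{ for all } j\leq n\}$, so $D_n=n\log2$.

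On each orbit, $\theta$ is constant. A stopping rule tailored to that orbit can stop just before the first wrong guess, and at time $N$ at the latest. Averaging over a uniform $\theta$ shows that every anytime valid process satisfies
\[
 \sum_{n=1}^{N-1}2^{-n-1}\EQ[\eps_n]+2^{-N}\EQ[\eps_N]\leq1.
\]
Jensen's inequality gives $\EQ[\eps_n]\geq2^ne^{-R_n}$, and so $\max_{n\leq N}R_n\geq\log\{(N+1)/2\}$.
\end{exm}

\section{Optimal e-processes}\label{sec:optimal}

\subsection{Existence}

We now state our main result.

\begin{thm}[Optimal e-processes]\label{thm:main}
For every hypothesis $H$, alternative $\Q$ and filtration, the following hold.
\begin{itemize}
\item[(i)] For every convex calibrator $f$, there is a non-increasing $[0,1]$-valued deflator $(\pi_n)$ such that $\eps_n=f(\pi_n)$ is anytime valid.
\item[(ii)] With $N$ looks, there is an anytime valid $(\eps_n)$ such that $1/(N\eps_n)$ is a deflator.
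\item[(iii)] For every $\alpha\in(0,1]$, there is an anytime valid $[0,1/\alpha]$-valued $(\eps_n)$ such that $2\alpha(1-\alpha\eps_n)$ is a deflator.
\end{itemize}
In each case $(\eps_n)$ is non-decreasing and $\sup_n\eps_n$ is a valid e-value.
\end{thm}

Part (ii) with $N=1$ is the fixed-time property \eqref{eq:numeraire}. All three parts come from one lemma.

\begin{lem}[Self-bounding implies optimality]\label{lem:key}
Let $\psi:[0,\infty]\to[0,\infty]$ be convex, non-increasing and lower semicontinuous, with $\psi(\infty)=0$. Suppose that
\begin{equation}\label{eq:self}
 \sum_{n\in\mathbb T}(x_n-x_{n-1})\psi(x_n)\leq1\quad\text{for all real }0=x_0\leq x_1\leq x_2\leq\cdots.
\end{equation}
Then there is a non-decreasing adapted $[0,\infty]$-valued process $(A_n)$ such that $\sup_nA_n$ is a valid e-value and $\psi(A_n)$ is a deflator.
\end{lem}

The left side of \eqref{eq:self} is a lower Riemann sum, so the condition holds if $\int_0^\infty\psi\leq1$. To see the idea, suppose we are told the competitor's stream. We can answer with its running sum, and \eqref{eq:self} then gives the required bound on every path. A mixture of streams is again a stream, so we can also answer a random competitor whose distribution we know. A fixed point argument turns this into one answer to all competitors.

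\subsection{Log-optimality at every stopping time}

\begin{cor}[Log-optimal]\label{cor:log}
Let $r$ be a regret function with $\int_0^\infty e^{-r}\leq1$. There is an anytime valid process with $R_\tau\leq r(D_\tau)$ for every $\Q$-almost surely finite $\tau$ with $D_\tau<\infty$. With $N$ looks, there is also one with $R_\tau\leq\log N$ for every such $\tau$.
\end{cor}

At deterministic times alone, a regret of order $\log D_n$ can be obtained by mixing the numeraires at the times where $D_n$ passes an integer. This device has no direct analogue for stopping times, because they are not linearly ordered.

The comparison also holds along the whole path.

\begin{cor}[Pathwise optimal]\label{cor:path}
Let $(\eps_n)$ be as in Theorem \ref{thm:main}(i). Let $(\eps_n')$ be any anytime valid process, $M_n=\max_{m\leq n}\eps_m'$ and $\delta\in(0,1)$. With $\Q$-probability at least $1-\delta$,
\[
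 \eps_n\geq f\bigl(\min\{1,1/(\delta M_n)\}\bigr)\quad\text{for all }n.
\]
\end{cor}

Take $f=f_r$ for the example following \eqref{eq:fr}. Then, $\Q$-almost surely on the event that $M_n$ is finite and diverges,
\[
 \log\eps_n\geq\log M_n-\log\log M_n-2\log\log\log M_n-O(1).
\]
An e-process with the best possible almost sure growth therefore always exists, whether that growth is linear in $n$ or not.

\subsection{Neyman--Pearson utility: rejecting first}

Let $(\eps_n)$ be as in Theorem \ref{thm:main}(iii) and let $V$ be an independent uniform variable on $(0,1)$. We reject at $T=\inf\{n:\alpha\eps_n\geq V\}$. Since $\sup_n\eps_n$ is valid, this sequential test has level $\alpha$.

\begin{cor}[Competitive rejection times]\label{cor:np}
Let $T'$ be the rejection time of any sequential test of level $\alpha'>0$, possibly using its own independent randomization. Then $\Q(T'<T)\leq\alpha'/(2\alpha)$.
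\end{cor}

\begin{rmk}[Impoverished filtrations]
A process that is valid only in a coarser filtration, such as a rank-based test martingale \citep{vovk}, yields a valid e-value known at each of its own stopping times. These e-values are among our competitors. At such a stopping time, passing to a coarser filtration gains at most $r(D_\tau)$ over the process of Corollary \ref{cor:log}.
\end{rmk}

\begin{rmk}[Non-convex calibrators]
Convexity costs at most a factor two. For any non-increasing $f\geq0$ with $\int_0^1f\leq1$, put $\tilde f(p)=\frac p2\int_{p/2}^1f(u)u^{-2}du$. This linear map sends the indicator of $[0,a]$ to $(1-p/(2a))_+$. Hence $\tilde f$ is a convex calibrator, and monotonicity of $f$ gives $\tilde f\geq f/2$ on $(0,1]$.
\end{rmk}

\section{The exact price for exchangeability}\label{sec:price}

In this section, $H$ consists of the exchangeable laws of a real sequence $X_1,X_2,\dots$, and $\mathcal I_n=\sigma(X_1,\dots,X_n)$.

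Example \ref{exm:signs} relies on a stopping rule that foresees the next loss of evidence. This may seem impossible under an i.i.d.\ law, where the future is independent of the past. However, an i.i.d.\ law can hide its parameter in rare observations. A stopping rule tailored to that law knows the parameter from the start, while the e-process only learns it when those observations arrive.

\begin{prp}[A ladder of evidence]\label{prp:ladder}
Let $1\geq p_1\geq p_2\geq\cdots$ be positive rationals and $\eta\in(0,1)$. There are an alternative $\Q$ and sample sizes $n_1<n_2<\cdots$ with the following properties.
\begin{itemize}
\item[(i)] For each $k$, some valid e-value $S_k$ known at $n_k$ equals $1/p_k$, $\Q$-almost surely. Moreover, $\log(1/p_k)\leq D_{n_k}\leq\log(1/p_k)-\log(1-\eta)$.
\item[(ii)] For each $N$, every process that is valid under all i.i.d.\ laws at all stopping times with values in $\{n_1,\dots,n_N\}$ satisfies
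\[
 \sum_{k=1}^{N-1}(p_k-p_{k+1})\EQ[\eps_{n_k}]+p_N\EQ[\eps_{n_N}]\leq\frac1{1-\eta}.
\]
\end{itemize}
\end{prp}

This gives converses to Theorem \ref{thm:main}(i), Theorem \ref{thm:main}(ii) and Corollary \ref{cor:log}.

\begin{thm}[The price is exact]\label{thm:sharp}
For exchangeability in the data filtration, the following hold.
\begin{itemize}
\item[(i)] If $f$ is a profile with $\int_0^1f>1$, there is a $\Q$ for which no $[0,1]$-valued deflator makes $f(\pi_n)$ anytime valid.
\item[(ii)] If $r$ is a regret function with $\int_0^\infty e^{-r}>1$, there is a $\Q$ for which every anytime valid process has $D_n<\infty$ and $R_n>r(D_n)$ at some $n$.
\item[(iii)] If $0<C<N$, there are a $\Q$ and $N$ sample sizes such that every process that is anytime valid for these $N$ looks has regret above $\log C$ at one of them.
\item[(iv)] There are a single $\Q$ and sample sizes $n_k$, with $D_{n_k}$ finite and diverging, such that every anytime valid process satisfies
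\[
 \limsup_{k\to\infty}\bigl(R_{n_k}-\log D_{n_k}-\log\log D_{n_k}\bigr)=\infty.
\]
\end{itemize}
\end{thm}

Hence a profile can be guaranteed in every problem if and only if it is a calibrator. A regret function can be guaranteed in every problem if and only if it satisfies the Kraft-type inequality $\int_0^\infty e^{-r}\leq1$. These are worst-case statements. A particular problem may be cheaper, and for a simple null the price is zero.

\section{The form of the optimizers}\label{sec:form}

\subsection{One least favourable invariant distribution}

At a fixed time, the least favourable invariant distribution is $\Qbar$. Sequentially, this distribution would normally change with the stopping time. After calibration, a single one suffices.

\begin{thm}[Sequential least favourable distribution]\label{thm:lfd}
Let a group act by homeomorphisms on a compact metric space $\mathcal Y$, and let $H\neq\emptyset$ be the set of invariant Borel probabilities. Let $\mathcal I_n=\sigma(X^n)$ for continuous maps $X^n$ into metric spaces. For every $\Q$ and convex calibrator $f$, there is a $\Pb^*\in H$ with the following property. If $Z_n$ is the $\Q$-density of the absolutely continuous part of $\Pb^*$ on $\mathcal I_n$, then
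\[
 \pi_n^*=\min\{1,Z_1,\dots,Z_n\}
\]
is a deflator, and $f(\pi_n^*)$ is $\Q$-almost surely equal to an anytime valid process.
\end{thm}

This covers exchangeability and stationarity of real-valued observations: apply a Borel isomorphism from $\mathbb R$ to $[0,1]$ to each coordinate, and take $\mathcal Y=[0,1]^{\mathbb N}$ or $[0,1]^{\mathbb Z}$.

Note that $\pi_n^*$ is the classical anytime valid p-value for the \emph{simple} hypothesis $\Pb^*$. The theorem says that $\Pb^*$ can be chosen so that its calibration is valid for the \emph{whole} composite hypothesis. The proof does not give $\Pb^*$ in closed form.

\begin{exm}[The group average does not suffice]
Consider exchangeability of $m$ letters that are revealed one by one, and let $\Q$ be the point mass at $AB\cdots B$. Choosing $\Pb^*=\Qbar$ would report $f(1/m)$ after seeing the first $A$. If $f(1/m)>1$, this is invalid under the point mass at $AA\cdots A$. So $\Pb^*$ must then charge orbits that $\Q$ never visits.
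\end{exm}

\subsection{One look: beyond compact groups}

The fixed-time theory of \citet{koning} conditions on the orbit, which is why it assumes compactness. For a non-compact group we can condition on the ergodic component instead. We use the following theorem of \citet{farrell} and \citet{varadarajan}. Let a second-countable locally compact group act measurably on a standard Borel space, with $H\neq\emptyset$. Then there is a measurable map $y\mapsto\beta_y\in H$ such that
\[
 \beta_y(\{z:\beta_z=\beta_y\})=1\text{ for every }y,\qquad \Pb=\int\beta_y\,d\Pb(y)\text{ for every }\Pb\in H.
\]
For a compact group, $\beta_y$ is uniform on the orbit of $y$. We write $\beta_y(S)=\int S\,d\beta_y$ and define $\Qbar=\int\beta_y\,d\Q(y)$. Let $\Q=\Q_a+\Q_s$ be the Lebesgue decomposition with respect to $\Qbar$, and $L=d\Q_a/d\Qbar$.

\begin{prp}[Utility-optimal e-values without compactness]\label{prp:noncompact}
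Let $U:[0,\infty]\to[-\infty,\infty]$ be non-decreasing. Suppose that $\beta_y(\eps)=1$ for every $y$. Suppose also that, for some function $\lambda$ with values in $[0,\infty)$ and $\Qbar$-almost every $y$, $\eps(y)$ maximizes $L(y)U(x)-\lambda(\beta_y)x$ over $x\in[0,\infty)$.

Then $\eps$ is valid, and $\E^{\Q_a}[U(\eps)]\geq\E^{\Q_a}[U(S)]$ for every valid $S$ for which both sides are well defined. We may also set $\eps=\infty$, $\Q_s$-almost surely, without changing its law under any $\Pb\in H$.
\end{prp}

For $U=\log$, we can take $\eps(y)=L(y)/\beta_y(L)$ where $0<\beta_y(L)<\infty$, and $\eps(y)=1$ elsewhere. The proposition is a short consequence of the classical decomposition, and it reduces to \citet[Theorem 6]{koning} for compact groups.

\clearpage
\section*{Supplementary Material}
\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma \ref{lem:key}}

We use the KKM lemma \citep{kkm}. It states that closed subsets $C_1,\dots,C_J$ of the probability simplex in $\mathbb R^J$ have a common point if every $\lambda$ in the simplex belongs to some $C_j$ with $\lambda_j>0$.

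\begin{proof}
Let $\mathcal A$ be the convex set of non-decreasing adapted $[0,\infty]$-valued processes whose supremum is valid. For a finite non-empty set $F$ of real-valued streams, let
\[
 K(F)=\Bigl\{A\in\mathcal A:\EQ\Bigl[\sum_ns_n\psi(A_n)\Bigr]\leq1\text{ for all }s\in F\Bigr\}.
\]
This set is convex, because $\psi$ is convex.

\emph{Step 1: $K(F)$ is non-empty.} Write $F=\{s^1,\dots,s^J\}$. For $\lambda$ in the simplex, define
\[
 A_n^\lambda=\sum_{m\leq n}\sum_j\lambda_js_m^j,\qquad \phi_j(\lambda)=\EQ\Bigl[\sum_ns_n^j\psi(A_n^\lambda)\Bigr].
\]
Then $A^\lambda\in\mathcal A$ and $A_n^\lambda$ is continuous in $\lambda$. By lower semicontinuity of $\psi$ and Fatou's lemma, each $C_j=\{\lambda:\phi_j(\lambda)\leq1\}$ is closed. With $A_0^\lambda=0$, applying \eqref{eq:self} to each path gives
\[
 \sum_j\lambda_j\phi_j(\lambda)=\EQ\Bigl[\sum_n(A_n^\lambda-A_{n-1}^\lambda)\psi(A_n^\lambda)\Bigr]\leq1.
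\]
So $\lambda\in C_j$ for some $j$ with $\lambda_j>0$. The KKM lemma gives a $\lambda$ in all $C_j$, and then $A^\lambda\in K(F)$.

\emph{Step 2: a limit process.} For $A\in\mathcal A$, let $u(A)=(e^{-A_n/2})_n$. We view it as an element of the Hilbert space with norm $\|u\|^2=\sum_n2^{-n}\EQ[u_n^2]$, and put $\Gamma(A)=\|u(A)\|^2\in[0,1]$. Expanding the square gives
\begin{equation}\label{eq:par}
 \|u(A)-u(B)\|^2=\Gamma(A)+\Gamma(B)-2\Gamma\bigl((A+B)/2\bigr).
\end{equation}
Let $\gamma(F)=\inf_{A\in K(F)}\Gamma(A)$, which is non-decreasing in $F$, and let $\gamma=\sup_F\gamma(F)\leq1$. Choose $F_1\subseteq F_2\subseteq\cdots$ with $\gamma(F_k)\geq\gamma-4^{-k}$, and $A^k\in K(F_k)$ with $\Gamma(A^k)\leq\gamma+4^{-k}$. By \eqref{eq:par} and convexity of $K(F_k)$,
\begin{equation}\label{eq:close}
 \|u(A^k)-u(B)\|^2\leq4^{1-k}\quad\text{whenever }B\in K(F_k)\text{ and }\Gamma(B)\leq\gamma+4^{-k}.
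\end{equation}
This applies to $B=A^{k+1}$, so $\sum_k\|u(A^k)-u(A^{k+1})\|<\infty$. Hence, for each $n$, $A_n^k$ converges in $[0,\infty]$, $\Q$-almost surely.

Define $A_n=\liminf_kA_n^k$ at \emph{every} point of $\mathcal Y$. This process is adapted and non-decreasing. For each $\Pb\in H$, Fatou's lemma gives $\E^{\Pb}[A_n]\leq1$, and monotone convergence gives $\E^{\Pb}[\sup_nA_n]\leq1$. So $A\in\mathcal A$. No absolute continuity between $\Pb$ and $\Q$ is needed here.

\emph{Step 3: $\psi(A_n)$ is a deflator.} Let $s$ be a real-valued stream. By Step 1 and the definition of $\gamma$, we can choose $B^k\in K(F_k\cup\{s\})$ with $\Gamma(B^k)\leq\gamma+4^{-k}$. By \eqref{eq:close}, $\sum_k\|u(A^k)-u(B^k)\|<\infty$. So $B_n^k\to A_n$ for each $n$, $\Q$-almost surely. Lower semicontinuity and Fatou's lemma give
\[
 \EQ\Bigl[\sum_ns_n\psi(A_n)\Bigr]\leq\liminf_k\EQ\Bigl[\sum_ns_n\psi(B_n^k)\Bigr]\leq1.
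\]
For a general stream, apply this to $\min\{s_n,t\}$ and let $t\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
(i) Let $c=f(1)$, so that $c\leq\int_0^1f\leq1$. If $c=1$, then $f\equiv1$ and $\pi\equiv0$ works. Otherwise, define
\[
 \psi(x)=\min\{p\in[0,1]:f(p)\leq c+(1-c)x\},\qquad x\in[0,\infty].
\]
The set contains $1$ and is closed, so the minimum exists. The function $\psi$ is non-increasing with $\psi(\infty)=0$. It is convex because $f$ is convex, and lower semicontinuous because $f$ is continuous. For $p\in[0,1]$, we have $p<\psi(x)$ if and only if $f(p)>c+(1-c)x$. Tonelli's theorem therefore gives
\[
 \int_0^\infty\psi(x)\,dx=\int_0^1\frac{f(p)-c}{1-c}\,dp\leq1,
\]
so \eqref{eq:self} holds. Take $A$ from Lemma \ref{lem:key} and put $\pi_n=\psi(A_n)$. This is a non-increasing deflator, and $\sup_nf(\pi_n)\leq c+(1-c)\sup_nA_n$ is valid.

(ii) Let $\psi(x)=1/(Nx)$. Each of the $N$ terms in \eqref{eq:self} is at most $1/N$. Take $\eps_n=A_n$.

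(iii) Let $\psi(x)=2\alpha(1-\alpha x)_+$, which integrates to one. Take $\eps_n=\min\{A_n,1/\alpha\}$.
\end{proof}

\subsection{Proof of Corollaries \ref{cor:log}, \ref{cor:path} and \ref{cor:np}}

\begin{proof}[Proof of Corollary \ref{cor:log}]
Let $\pi$ be any deflator and $\Lambda=\log(1/\pi_\tau)$. Taking $S=\ind\{\tau<\infty\}$ gives $\EQ[\pi_\tau]\leq1$, so the negative part of $\Lambda$ is integrable. We claim that $\EQ[\Lambda]\geq D_\tau$. This is clear if $\EQ[\Lambda]=\infty$. Otherwise $\Lambda$ is integrable, and every valid $S$ known at $\tau$ satisfies
\[
 \EQ[\log S]=\EQ[\Lambda]+\EQ[\log(S\pi_\tau)]\leq\EQ[\Lambda]
\]
by Jensen's inequality. This proves the claim.

For $N$ looks, apply the claim to $\pi_n=1/(N\eps_n)$ from Theorem \ref{thm:main}(ii).

For a regret function, apply Theorem \ref{thm:main}(i) to $f_r$ from \eqref{eq:fr}. Then $\Lambda\geq0$ and $\log\eps_\tau=g(\Lambda)$, where $g$ is convex, non-decreasing and continuous. Hence $\EQ[\log\eps_\tau]\geq g(\EQ[\min\{\Lambda,t\}])$ for every $t>0$. Letting $t\to\infty$ gives $\EQ[\log\eps_\tau]\geq g(D_\tau)=D_\tau-r(D_\tau)$.
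\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:path}]
Let $\tau=\inf\{n:\eps_n'\pi_n>1/\delta\}$. Applying \eqref{eq:main} to $S=\eps'_\tau\ind\{\tau<\infty\}$ gives $\Q(\tau<\infty)\leq\delta$. On $\{\tau=\infty\}$, we have $\pi_n\leq\pi_m\leq1/(\delta\eps_m')$ for all $m\leq n$. The claim follows because $f$ is non-increasing.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:np}]
Let $\alpha's_n$ be the probability, over the competitor's randomization, that $T'=n$. Then $(s_n)$ is a stream. Given the data, $T>n$ has probability $1-\alpha\eps_n$, independently of $T'$. So
\[
 \Q(T'<T)=\alpha'\,\EQ\Bigl[\sum_ns_n(1-\alpha\eps_n)\Bigr]\leq\frac{\alpha'}{2\alpha}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prp:ladder}}

\begin{proof}
We let the observations take values in $[0,1]\times\mathbb N_0\times\mathbb N_0$. This space is Borel isomorphic to $\mathbb R$, and applying the isomorphism to each observation changes neither the hypothesis nor the filtration. Put $p_0=1$ and write $p_j/p_{j-1}=a_j/m_j$ with integers $1\leq a_j\leq m_j$.

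\emph{Blocks.} Split $\mathbb N$ into consecutive blocks $J_1,J_1',J_2,J_2',\dots$, defined recursively. The block $J_j$ has length $m_j$, and we set $n_{j-1}=\max J_j$. We then put $\delta_j=\eta2^{-j-1}/n_{j-1}$, and choose $J_j'$ so long that $(1-\delta_j)^{|J_j'|}\leq\eta2^{-j-1}$. Finally, let $\delta_0=1-\sum_{j\geq1}\delta_j>0$.

\emph{The null distributions.} Under a probability $\M$, let the following variables be independent:
\begin{itemize}
\item $W_i$, uniform on $[0,1]$, for $i\geq1$;
\item $K_i$, with $\M(K_i=j)=\delta_j$ for $j\geq0$, for $i\geq1$;
\item $\theta_j$, uniform on $\{0,\dots,m_j-1\}$, for $j\geq1$.
\end{itemize}
Put $\theta_0=0$ and $X_i=(W_i,K_i,\theta_{K_i})$. Given $\theta$, the observations are i.i.d., with joint law $\Pb_\theta$.

Let $F$ be the event that, for every $j\geq1$, the value $j$ first occurs in the sequence $K$ at an index in $J_j'$. A union bound gives
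\[
 \M(F^c)\leq\sum_{j\geq1}\bigl\{n_{j-1}\delta_j+(1-\delta_j)^{|J_j'|}\bigr\}\leq\eta.
\]

Let $\xi_j\in\{0,\dots,m_j-1\}$ be the position within $J_j$ of the first maximum of the $W_i$, and let $V_j=(\xi_j-\theta_j)\bmod m_j$. Under $\M$, the variables $W,K,V_1,V_2,\dots$ are independent and each $V_j$ is uniform. They determine $\theta$, and hence $X$. On $F$, the first $n_k$ observations do not involve $\theta_j$ for $j>k$. They are therefore a function of $(W,K,V_1,\dots,V_k)$.

\emph{The alternative.} Let $\Q$ be the law of $X$ when $W$ keeps its law, $K$ is conditioned on $F$, and each $V_j$ is uniform on $\{0,\dots,a_j-1\}$, all independently. Let $B_k=\{V_j<a_j\text{ for all }j\leq k\}$, so that $\M(B_k)=p_k$. For every non-negative $\mathcal I_{n_k}$-measurable $Z$, the independence above gives
\begin{align}
 \E^{\M}[Z\,\ind\{F\cap B_k\}]&=\M(F)\,p_k\,\EQ[Z],\label{eq:one}\\
 \E^{\M}[Z\,\ind\{F\cap(B_k\setminus B_{k+1})\}]&=\M(F)\,(p_k-p_{k+1})\,\EQ[Z].\label{eq:two}
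\end{align}

\emph{Proof of (i).} Let $\hat\theta_j$ be the third coordinate of the first observation in $J_j'$ with $K_i=j$, and $0$ if there is none. Set $S_k=1/p_k$ if, for every $j\leq k$, the maximum of the $W_i$ over $J_j$ is unique and $(\xi_j-\hat\theta_j)\bmod m_j<a_j$. Set $S_k=0$ otherwise. Then $S_k$ is known at $n_k$ and equals $1/p_k$, $\Q$-almost surely.

Consider the finite group that cyclically shifts the observations within each of $J_1,\dots,J_k$. It leaves every $\hat\theta_j$ unchanged. So the average of $S_k$ over any orbit is either $0$ or $p_k^{-1}\prod_{j\leq k}a_j/m_j=1$. Every exchangeable law is invariant under this group, so $S_k$ is valid. In particular, $D_{n_k}\geq\log(1/p_k)$.

If $S$ is valid and known at $n_k$, then $\E^{\M}[S]\leq1$. So \eqref{eq:one} gives $\EQ[S]\leq1/\{(1-\eta)p_k\}$, and Jensen's inequality gives the upper bound on $D_{n_k}$.

\emph{Proof of (ii).} Fix $\theta$. Let $\tau_\theta=n_k$ for the smallest $k\in\{1,\dots,N-1\}$ with
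\[
 (\xi_{k+1}-\theta_{k+1})\bmod m_{k+1}\geq a_{k+1},
\]
and let $\tau_\theta=n_N$ if there is no such $k$. This is a stopping time, because $\theta$ is fixed and $\xi_{k+1}$ is determined by the first $n_k$ observations. So $\E^{\Pb_\theta}[\eps_{\tau_\theta}]\leq1$. As $\tau_\theta$ depends on finitely many coordinates of $\theta$, averaging over $\theta$ gives $\E^{\M}[\eps_{\tau_\theta}]\leq1$.

We have $\tau_\theta=n_k$ on $B_k\setminus B_{k+1}$ for $1\leq k<N$, and $\tau_\theta=n_N$ on $B_N$. These events are disjoint. Restricting the expectation to their intersections with $F$, and using \eqref{eq:one}, \eqref{eq:two} and $\M(F)\geq1-\eta$, proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{proof}
We apply Proposition \ref{prp:ladder} throughout. Its part (i) gives $D_{n_k}<\infty$.

(i) Since $N^{-1}\sum_{j=1}^Nf(j/N)\geq\int_{1/N}^1f$, we can choose $N$ and $\eta$ such that
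\begin{equation}\label{eq:riemann}
 \frac1N\sum_{j=1}^Nf(j/N)>\frac1{1-\eta}.
\end{equation}
Take $p_k=(N+1-k)/N$ for $k\leq N$, and $p_k=1/N$ afterwards. All $N$ weights in Proposition \ref{prp:ladder}(ii) then equal $1/N$. If $\pi$ is a deflator, the competitor $S_k$ gives $\EQ[\pi_{n_k}]\leq p_k$. Jensen's inequality yields $\EQ[f(\pi_{n_k})]\geq f(p_k)$. By \eqref{eq:riemann}, $f(\pi_n)$ violates Proposition \ref{prp:ladder}(ii).

(ii) Use the same alternative with $f=f_r$. Suppose that $R_{n_k}\leq r(D_{n_k})$ for all $k\leq N$. Then
\[
 \EQ[\eps_{n_k}]\geq\exp\{\EQ[\log\eps_{n_k}]\}\geq\exp\{g(D_{n_k})\}\geq f_r(p_k),
\]
which gives the same contradiction.

For the last two parts, Jensen's inequality and $D_{n_k}\geq\log(1/p_k)$ give
\begin{equation}\label{eq:regret}
 e^{-R_{n_k}}\leq p_k\,\EQ[\eps_{n_k}].
\end{equation}

(iii) Take $p_k=\rho^{k-1}$ for a rational $\rho\in(0,1)$. Suppose all $N$ regrets are at most $\log C$. Then \eqref{eq:regret} and Proposition \ref{prp:ladder}(ii) give $(1-\eta)\{(N-1)(1-\rho)+1\}\leq C$. This fails if $\rho$ and $\eta$ are small enough.

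(iv) Take $p_k=2^{-k}$ and $\eta=1/2$, so that $k\log2\leq D_{n_k}\leq(k+1)\log2$. Letting $N\to\infty$ in Proposition \ref{prp:ladder}(ii) and using \eqref{eq:regret} gives $\sum_ke^{-R_{n_k}}\leq4$. If the limit superior were less than $\infty$, then $e^{-R_{n_k}}\geq c/(k\log k)$ for some $c>0$ and all large $k$. The sum would then diverge.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lfd}}

We use the minimax theorem of \citet{fan53} in the following form. Let $H$ be a compact convex set, let $\mathcal C$ be a convex set, and let $\Phi:H\times\mathcal C\to\mathbb R$ be affine in each argument and continuous in the first. Then $\max_H\inf_{\mathcal C}\Phi=\inf_{\mathcal C}\max_H\Phi$.

\begin{proof}
The set $H$ is convex and weakly compact, because $\mathcal Y$ is compact and the group acts by homeomorphisms. Take $\pi$ from Theorem \ref{thm:main}(i). Let $\mathcal C$ consist of the sequences $h=(h_n)$ of bounded continuous non-negative functions, only finitely many of which are non-zero. Define
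\[
 \Phi(\Pb,h)=\sum_n\E^{\Pb}[h_n(X^n)]-\sum_n\EQ[\pi_nh_n(X^n)].
\]
If $b>\max_{\Pb\in H}\sum_n\E^{\Pb}[h_n(X^n)]$, then $h_n(X^n)/b$ is a stream, so the second sum is at most $b$. Hence $\max_{\Pb\in H}\Phi(\Pb,h)\geq0$ for every $h$. The minimax theorem gives a single $\Pb^*\in H$ with $\Phi(\Pb^*,h)\geq0$ for all $h$.

Take $h$ with one non-zero entry. Bounded continuous functions determine the order of finite Borel measures on a metric space, so $\Pb^*(B)\geq\EQ[\pi_n\ind\{B\}]$ for all $B\in\mathcal I_n$. Hence $Z_n\geq\pi_n$, $\Q$-almost surely. As $\pi$ is non-increasing and at most one, we obtain $\pi_n^*\geq\pi_n$, $\Q$-almost surely.

The process $\min\{f(\pi_n^*),f(\pi_n)\}$ is bounded by $f(\pi_n)$ everywhere, so it is anytime valid. It equals $f(\pi_n^*)$, $\Q$-almost surely. Finally, every stream satisfies
\[
 \EQ\Bigl[\sum_ns_n\pi_n^*\Bigr]\leq\sum_n\EQ[s_nZ_n]\leq\E^{\Pb^*}\Bigl[\sum_ns_n\Bigr]\leq1,
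\]
so $\pi^*$ is a deflator.
\end{proof}

\subsection{Proof of Proposition \ref{prp:noncompact}}

\begin{proof}
For $\Pb\in H$, we have $\E^{\Pb}[\eps]=\int\beta_y(\eps)\,d\Pb(y)=1$, so $\eps$ is valid.

Let $S$ be valid, so that $\beta_y(S)\leq1$ for every $y$. For $\Q$-almost every $y$, the following holds $\beta_y$-almost surely: $S$ and $\eps$ are finite, the multiplier equals $\lambda(\beta_y)$, and
\[
 L\,U(S)\leq L\,U(\eps)+\lambda(\beta_y)(S-\eps).
\]
Integrating with respect to $\beta_y$ gives $\beta_y(L\,U(S))\leq\beta_y(L\,U(\eps))$. Integrating this over $y$ with respect to $\Q$ gives $\E^{\Q_a}[U(S)]\leq\E^{\Q_a}[U(\eps)]$.

For the last claim, choose $B$ with $\Qbar(B)=0=\Q_s(B^c)$, and put $B'=B\cap\{y:\beta_y(B)=0\}$. Since $\int\beta_y(B)\,d\Q(y)=\Qbar(B)=0$, the set $B'$ still carries $\Q_s$. For every $y$, we have $\beta_y(B')=\beta_y(B)\,\ind\{\beta_y(B)=0\}=0$. So $B'$ is a null set for every $\Pb\in H$, and we may set $\eps=\infty$ on it.
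\end{proof}

\end{document}
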